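\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DIM}{\mathrm{dim}}

\begin{document}

\title{A Short Proof of the Space--Time Tradeoff\\ for Proximity Searching in Doubling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arya, Mount, Vigneron, and Xia proved that, for $n$ sites in a metric space of doubling dimension $\DIM$ and any $2 \leq \gamma \leq 1/\eps$, there is an approximate Voronoi diagram of size $2^{O(\DIM)} n \gamma^{\DIM} \log(1/\eps)$ that finds $(1+\eps)$-approximate nearest neighbors in time $2^{O(\DIM)} (\log(n\gamma) + (1/(\eps\gamma))^{\DIM})$. We give a short proof of their full theorem, including its single-representative variant and its preprocessing bound.

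The proof uses neither their region-DAG nor a well-separated pair decomposition. Each node of a net-tree needs attention at only $O(\log(1/\eps))$ scales. At each of these, we cover the node's surroundings with small balls that share one list of candidate sites. The total length of the lists follows directly from the packing property of the net-tree, and it controls both storage and construction time.
\end{abstract}

\section{Introduction} \label{sec:intro}

In nearest-neighbor searching, a set $S$ of $n$ \emph{sites} in a metric space $(\MM,d)$ is preprocessed so that a site close to a query point $q \in \MM$ can be found quickly. Write $d(q,S)$ for the distance from $q$ to its nearest site. A site within distance $(1+\eps)\,d(q,S)$ of $q$ is called a \emph{$(1+\eps)$-approximate nearest neighbor} (ANN) of $q$.

Har-Peled~\cite{Har01} proposed answering Euclidean ANN queries by point location in an \emph{approximate Voronoi diagram} (AVD). An \emph{$\eps$-AVD} consists of finitely many \emph{cells} that cover the space, a list of sites called \emph{representatives} for each cell, and a structure that finds a cell containing a given point. The list of a cell must include a $(1+\eps)$-ANN of every point of that cell. Arya, Malamatos, and Mount~\cite{AMM09} showed that larger cells with longer lists give a tradeoff between storage and query time.

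For general metrics, the role of dimension is played by the \emph{doubling dimension}~\cite{GKL03}. This is the least number $\DIM$ for which $2^{\DIM}$ balls of radius $r/2$ always suffice to cover a ball of radius $r$ in $\MM$. In the \emph{black-box model}, where a query can be compared only with sites, structures of size $2^{O(\DIM)} n$ achieve query time $2^{O(\DIM)} \log n + (1/\eps)^{O(\DIM)}$~\cite{HaM06, CoG06}. No amount of storage removes the second term in that model~\cite{HaM06}.

Arya, Mount, Vigneron, and Xia~\cite{AMVX08, AMVX26} obtained a tradeoff by working in the \emph{weakly explicit model}, in which points of $\MM$ other than sites may be stored. To generate such points, they assume a \emph{doubling oracle}, which covers a given ball by balls of half the radius. Their 2008 paper has exponents $O(\DIM)$ on $\gamma$ and $1/(\eps\gamma)$, and their 2026 paper has exponent exactly $\DIM$. Under a similar covering assumption, Har-Peled and Kumar~\cite{HaK13} achieved logarithmic query time with $n(1/\eps)^{O(\DIM)}$ storage, but without a tradeoff parameter.

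We give a short proof of the main theorem of the 2026 paper.

\begin{theorem}[{\cite[Theorem~1]{AMVX26}}] \label{thm:avd}
Consider $n \geq 2$ sites $S$ in a metric space $\MM$ of doubling dimension $\DIM$, in the weakly explicit model, and let $0 < \eps \leq 1/2$.
\begin{enumerate}[label=$(\roman*)$]
\item For each $\gamma \in [2, 1/\eps]$, the set $S$ has an $\eps$-AVD with at most $2^{O(\DIM)} (1/(\eps\gamma))^{\DIM}$ representatives per cell and the following bounds:
\begin{align*}
    \text{Cells and storage:} & \quad 2^{O(\DIM)} n \gamma^{\DIM} \log(1/\eps), \\
    \text{Query time:} & \quad 2^{O(\DIM)} \bigl( \log(n\gamma) + (1/(\eps\gamma))^{\DIM} \bigr).
\end{align*}
\item The set $S$ has an $\eps$-AVD with one representative per cell and query time $2^{O(\DIM)} \log(n/\eps)$, whose number of cells and storage are at most $2^{O(\DIM)} n (1/\eps)^{\DIM} \log(1/\eps)$.
\end{enumerate}
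With a doubling oracle, a Las Vegas algorithm builds either diagram in expected time
\[
    2^{O(\DIM)} n (1/\eps)^{\DIM} \log(1/\eps) \log(n/\eps).
\]
\end{theorem}

As in~\cite{AMVX26}, every cell is a ball, a difference of two concentric balls, or the complement of a ball, and queries are deterministic and make no oracle calls. Our analysis gives the slightly better preprocessing bound $2^{O(\DIM)} n \bigl( \log n + (1/\eps)^{\DIM} \log^2(1/\eps) \bigr)$.

We rely on three published tools: the net-tree and the black-box $2$-ANN structure of Har-Peled and Mendel~\cite{HaM06}, and level-ancestor queries~\cite{BeF04}. The original proof uses all three as well. Everything else is proved here.

\subsection{Overview of Techniques} \label{sec:overview}

The proof in~\cite{AMVX26} first builds a global hierarchy of overlapping cells, the \emph{region-DAG}, with its own point-location algorithm. It then computes candidate sites for each empty ball at the bottom of this hierarchy, using a range-sketching structure. Finally, it bounds the number of candidates by charging them to a well-separated pair decomposition (WSPD).

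We reverse this order, and choose the candidates before any cell exists. A $2$-ANN of the query determines a scale $t$, comparable to $d(q,S)$, and a net-tree node $u$ near $q$. If the cluster of $u$ is tiny and isolated at scale $t$, its center answers the query. Only $O(\log(1/\eps))$ scales per node fail this test, and we call these pairs $(u,t)$ \emph{active}. The candidates of an active pair are the nearby nodes at a scale proportional to $\eps t$. A node can share a list with another node only at scales within a factor $O(1/\eps)$ of its parent's radius. Hence the lists have total length $2^{O(\DIM)} n \log(1/\eps)$, and each is obtained by refining a list from scale $2t$.

Each active pair is then treated on its own. We cover its surroundings by $2^{O(\DIM)} \gamma^{\DIM}$ balls, and each ball keeps the candidates nearest to a set of \emph{helper} points inside or near it. The storage bound is thus $2^{O(\DIM)} \gamma^{\DIM}$ times the total list length. Covers of different pairs are never linked to one another. This removes the region-DAG, the range sketches, and the WSPD. A single greedy procedure supplies the balls, the helpers, and the search among the balls. Part~(ii) of the theorem is simply the case $\gamma = 1/\eps$.

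Several ingredients come from~\cite{AMVX26}: the doughnut cells, the two bands of scales per node, starting a query with a $2$-ANN and an ancestor search, the use of candidates and helpers, and thinning the output of two oracle rounds. That paper in turn builds on~\cite{AMM09}. Refining a constant-factor answer through auxiliary points also appears in~\cite{HaK13}, and a similar $O(n\log(1/\eps))$ count of scales appears in~\cite{InW17}. Our candidate lists are finer versions of the neighbor lists of~\cite{HaM06}, and the search in Lemma~\ref{lem:cover} is that of navigating nets and cover trees~\cite{KrL04, BKL06}. The contribution here is to share one list among all cells of an active pair and to count the lists in the net-tree itself.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:candidates} constructs and counts the candidates, and Section~\ref{sec:avd} proves Theorem~\ref{thm:avd}.

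\section{Preliminaries} \label{sec:prelim}

We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, and logarithms are to base two. All hidden constants are absolute. Note that $\DIM \geq 1$, because $\MM$ has at least two points.

\begin{lemma}[Packing] \label{lem:packing}
If $0 < s \leq r$, a ball of radius $r$ contains at most $(4r/s)^{\DIM}$ points with pairwise distances at least $s$.
\end{lemma}

\begin{proof}
Take the integer $k$ with $2r/s < 2^k \leq 4r/s$. Halving $k$ times covers the ball by at most $2^{k \cdot \DIM}$ balls of diameter less than $s$, and no two of the points share one.
\end{proof}

The computational model is that of~\cite{AMVX26}. A point of $\MM$ or a number takes constant space. Distances, arithmetic, comparisons, logarithms, powers, and floors take constant time. In time $2^{O(\DIM)}$, the doubling oracle covers a given ball of radius $r$ by $2^{O(\DIM)}$ balls of radius $r/2$, with arbitrary centers in $\MM$. Such covers always exist. We therefore describe the construction with the oracle, and the existence claims follow by substituting any such cover for each call.

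\subsection{Net-Trees} \label{sec:net-trees}

A \emph{net-tree}~\cite[Definition~2.1]{HaM06} is a rooted tree whose leaves are the sites and whose internal nodes have at least two children. It thus has fewer than $2n$ nodes. Let $S_u$ be the set of sites below node $u$. Each node has a \emph{center} $c_u \in S_u$ and a \emph{radius} $r_u$, which is zero exactly at the leaves. Let $R_u$ be the radius of the parent of $u$, with $R_u = \infty$ at the root. Then $R_u \geq 11 r_u$, and
\begin{align}
    d(c_u,p) & ~\leq~ r_u && \text{for all $p \in S_u$}, \label{eq:cover} \\
    d(c_u,p) & ~>~ R_u/100 && \text{for all $p \in S \setminus S_u$}. \label{eq:pack}
\end{align}
(In terms of the levels $\ell(u)$ of~\cite{HaM06}, we have set $r_u = \frac{11}{5} \cdot 11^{\ell(u)}$. The packing radius given there equals $3R_u/242 > R_u/100$.) By these inequalities and Lemma~\ref{lem:packing}, a node has at most $2^{O(\DIM)}$ children.

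\begin{lemma}[Har-Peled and Mendel {\cite[Theorems~3.1 and~4.4]{HaM06}}] \label{lem:hm}
A Las Vegas algorithm with expected running time $2^{O(\DIM)} n \log n$ builds a net-tree for $S$, together with a structure of size $2^{O(\DIM)} n$ that deterministically finds a $2$-ANN of any $q \in \MM$ in time $2^{O(\DIM)} \log n$.
\end{lemma}

The cited bounds refer to the doubling dimension of $S$, which is at most $2 \cdot \DIM$.

For real $t > 0$, the \emph{cut} at $t$ is
\[
    \VV(t) ~:=~ \{ u : r_u \leq t < R_u \}.
\]
It meets every root-to-leaf path exactly once. Counting a node as its own ancestor, we will use three facts.
\begin{enumerate}[label=(N\arabic*)]
\item \label{n:sep} Distinct nodes of $\VV(t)$ have centers more than $t/100$ apart. This follows from Eq.~\eqref{eq:pack}, as their site sets are disjoint.
\item \label{n:parent} The ancestor in $\VV(2t)$ of a node $u \in \VV(t)$ is $u$ or its parent. Indeed, if the parent has a parent, the latter has radius at least $11 R_u > 2t$.
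\item \label{n:locate} The ancestor in $\VV(t)$ of a given site can be found in $O(\log n)$ time. After $O(n)$ preprocessing time and space, the ancestor at any given depth is available in constant time~\cite{BeF04}. Radii are monotone along the path, so binary search on the depth applies.
\end{enumerate}

\subsection{Hierarchical Ball Covers} \label{sec:covers}

The next lemma is the only place where the oracle is called.

\begin{lemma} \label{lem:cover}
Given a ball $B(c,r)$ and a resolution $0 < \rho \leq r$, put $\lambda = r/\rho$. In time $2^{O(\DIM)} \lambda^{\DIM} \log(2\lambda)$, one can construct a set $Y \subseteq B(c,3r)$ and a search structure, both of size at most $2^{O(\DIM)} \lambda^{\DIM}$, with the following property. For any $q \in B(c,r)$, the structure returns a point of $Y$ within distance $\rho$ of $q$ in time $2^{O(\DIM)} \log(2\lambda)$. If $\rho = r$, then $Y = \{c\}$.
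\end{lemma}

\begin{proof}
Let $s_j = r/2^j$ and $h = \lceil \log \lambda \rceil$. We build a tree with levels $Y_0 = \{c\}, Y_1, \dots, Y_h$, and take $Y = Y_h$. Level $Y_j$ starts out empty. For each $y \in Y_{j-1}$, two rounds of the oracle cover $B(y,2s_j)$ by $2^{O(\DIM)}$ balls of radius $s_j/2$. We examine their centers $w$ one at a time, and add $w$ to $Y_j$ as a child of $y$ if
\[
    d(w,y) \leq 3 s_j
    \qquad\text{and}\qquad
    \text{no current point of $Y_j$ is within distance $s_j/2$ of $w$.}
\]

We claim that every $q \in B(c,r)$ is within distance $s_j$ of $Y_j$. This holds for $j = 0$. For $j \geq 1$, induction gives $q \in B(y,2s_j)$ for some $y \in Y_{j-1}$, so $q$ is within $s_j/2$ of a center $w$ examined for $y$. This center passes the first test. Whether or not it passes the second, it ends up within $s_j/2$ of $Y_j$, which proves the claim.

All points of the tree lie within $\sum_{j \geq 1} 3 s_j = 3r$ of $c$, and the points of $Y_j$ are more than $s_j/2$ apart. Lemma~\ref{lem:packing} gives $|Y_j| \leq (24 \cdot 2^j)^{\DIM}$. Summing over $j \leq h$, the tree has at most $2^{O(\DIM)} \lambda^{\DIM}$ nodes.

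To search for a point $q \in \MM$, let $L_j(q) = Y_j \cap B(q,3s_j)$. This set has at most $24^{\DIM}$ points. The parent of any of them is within $6 s_j = 3 s_{j-1}$ of $q$, so we obtain $L_j(q)$ by scanning the children of $L_{j-1}(q)$. Starting from the root, this takes $2^{O(\DIM)} (j+1)$ time in all. If $q \in B(c,r)$, the point of $L_h(q)$ nearest to $q$ is within $s_h \leq \rho$, and we return it.

The same search works while $Y_j$ is being filled, and $L_j(w)$ decides the second test. Each node gives rise to $2^{O(\DIM)}$ tests, and the construction time follows.
\end{proof}

\section{Active Pairs and Their Candidates} \label{sec:candidates}

Fix $\delta := \eps/32$, so that $\delta \leq 1/64$. A \emph{scale} is a number $2^k$ with $k \in \mathbb{Z}$, and a \emph{pair} $(u,t)$ consists of a scale $t$ and a node $u \in \VV(t)$. The pair is \emph{quiet} if
\[
    r_u ~\leq~ \delta t
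    \qquad\text{and}\qquad
    R_u ~\geq~ 1600\,t,
\]
and \emph{active} otherwise. In an active pair, $t$ lies in $[r_u, r_u/\delta)$ or in $(R_u/1600, R_u)$. The first interval is empty for a leaf, and the second is empty for the root. Hence there are $O(n \log(1/\eps))$ active pairs. The active scales of a node form at most two runs of consecutive powers of two. We store them in two arrays, so that any active pair can be accessed in constant time.

The \emph{candidates} of a pair are the nodes of
\[
    C(u,t) ~:=~ \{ v \in \VV(\delta t) : d(c_v,c_u) \leq 16 t \}.
\]
When measuring distances or choosing representatives, we identify a candidate with its center. For a quiet pair we have $u \in \VV(\delta t)$, and Eq.~\eqref{eq:pack} gives $C(u,t) = \{u\}$.

\begin{lemma} \label{lem:candidates}
The candidate sets have the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item If $q \in B(c_u,7t)$, then $d(q,C(u,t)) \leq d(q,S) + \delta t$. In particular, $C(u,t)$ is nonempty.
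\item The sum of $|C(u,t)|$ over all active pairs is at most $2^{O(\DIM)} n \log(1/\eps)$.
\item Given the net-tree, the sets of all active pairs can be computed in time $2^{O(\DIM)} n \log(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nearest site $p$ of $q$ satisfies $d(q,p) \leq d(q,c_u) \leq 7t$, so $d(p,c_u) \leq 14 t$. The ancestor of $p$ in $\VV(\delta t)$ has its center within $\delta t$ of $p$, and is therefore a candidate.

(ii) Active pairs with a single candidate contribute $O(n \log(1/\eps))$. For the others, fix a node $v$ and count the sets $C(u,t)$ that contain $v$ and some other node $w$. For such a set, $c_w \notin S_v$ and $d(c_v,c_w) \leq 32 t$. Together with Eq.~\eqref{eq:pack} and $v \in \VV(\delta t)$, this yields
\[
    \delta t ~<~ R_v ~<~ 3200\,t.
\]
Only $O(\log(1/\eps))$ scales $t$ satisfy these inequalities. For each of them, the possible nodes $u \in \VV(t)$ have their centers in $B(c_v,16t)$, so by~\ref{n:sep} and Lemma~\ref{lem:packing} there are at most $2^{O(\DIM)}$ of them. Now sum over the fewer than $2n$ nodes $v$.

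(iii) Visit the nodes in preorder, and the active scales of each node in decreasing order. On reaching $(u,t)$, let $u'$ be the ancestor of $u$ in $\VV(2t)$. By~\ref{n:parent}, it is $u$ or its parent. The set $C(u',2t)$ is known, because $(u',2t)$ is either quiet or already visited. If $v \in C(u,t)$ and $v'$ is its ancestor in $\VV(2\delta t)$, then
\[
    d(c_{v'},c_{u'})
    ~\leq~ d(c_{v'},c_v) + d(c_v,c_u) + d(c_u,c_{u'})
    ~\leq~ 2\delta t + 16 t + 2t
    ~\leq~ 32 t,
\]
so $v' \in C(u',2t)$. By~\ref{n:parent} again, we can find $C(u,t)$ by testing the members of $C(u',2t)$ and their children against the definition. This takes time $2^{O(\DIM)} |C(u',2t)|$. Each pair $(u',2t)$ is used at most $2^{O(\DIM)}$ times, and a quiet one has only one candidate. The bound now follows from~(ii).
\end{proof}

\section{Approximate Voronoi Diagrams} \label{sec:avd}

We now prove Theorem~\ref{thm:avd}. Fix $2 \leq \gamma \leq 1/\eps$. The diagram has one \emph{doughnut cell} for each net-tree node, which handles its quiet scales, and a collection of \emph{ball cells} for each active pair.

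\subsection{Singleton Representatives} \label{sec:doughnuts}

The doughnut cell of a node $u$ is
\[
    A_u ~:=~ B(c_u, R_u/200) \setminus B(c_u, 2 r_u/\eps).
\]
For the root, the outer ball is replaced by $\MM$. For a leaf, nothing is removed. The only representative of $A_u$ is $c_u$.

\begin{lemma} \label{lem:doughnut}
The site $c_u$ is a $(1+\eps)$-ANN of every $q \in A_u$.
\end{lemma}

\begin{proof}
Let $a = d(q,c_u)$, so that $2 r_u/\eps \leq a \leq R_u/200$. By Eq.~\eqref{eq:pack}, a site outside $S_u$ is farther than $R_u/100 - a \geq a$ from $q$. By Eq.~\eqref{eq:cover}, a site in $S_u$ is at distance at least $a - r_u \geq (1 - \eps/2) a \geq a/(1+\eps)$ from $q$.
\end{proof}

\subsection{Ball Cells: Space--Time Tradeoff} \label{sec:balls}

Consider an active pair $(u,t)$. Write $C = C(u,t)$ and $\rho = t/(32\gamma)$, and note that $\delta t \leq \rho \leq t/64$. We construct its cells in two steps.
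\begin{enumerate}
\item Apply Lemma~\ref{lem:cover} to $B(c_u,2t)$ with resolution $\rho$. This gives a set $Z \subseteq B(c_u,6t)$ of at most $2^{O(\DIM)} \gamma^{\DIM}$ points, and we store its search structure with the pair. For each $z \in Z$ with $d(z,C) \geq t/8$, make $B(z,\rho)$ a cell.
\item For each such cell, apply Lemma~\ref{lem:cover} to $B(z,\rho)$ with resolution $\delta t$, and call the resulting points \emph{helpers}. Select a nearest candidate for each helper. Store the set $X_z$ of selected sites with $z$ as the cell's representatives, and discard the helpers.
\end{enumerate}
Since $\rho/(\delta t) = 1/(\eps\gamma)$, a cell has at most $2^{O(\DIM)} (1/(\eps\gamma))^{\DIM}$ helpers. Thus,
\begin{equation}
    |X_z| ~\leq~ \min \bigl\{ |C|, ~ 2^{O(\DIM)} (1/(\eps\gamma))^{\DIM} \bigr\}. \label{eq:list-size}
\end{equation}

\begin{lemma} \label{lem:ball}
For every point $q$ of a cell $B(z,\rho)$, the set $X_z$ contains a $(1+\eps)$-ANN of $q$.
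\end{lemma}

\begin{proof}
We have $d(q,c_u) \leq 6t + \rho \leq 7t$, so Lemma~\ref{lem:candidates}(i) applies to $q$. First, it gives
\[
    d(q,S) ~\geq~ d(q,C) - \delta t ~\geq~ \frac{t}{8} - \rho - \delta t ~\geq~ \frac{3t}{32}.
\]
Second, for a helper $y$ within distance $\delta t$ of $q$, it gives
\[
    d(q,X_z) ~\leq~ \delta t + d(y,C) ~\leq~ 2\delta t + d(q,C) ~\leq~ 3\delta t + d(q,S).
\]
Finally, $3\delta t = \eps \cdot 3t/32 \leq \eps\, d(q,S)$.
\end{proof}

\subsection{Queries and Storage} \label{sec:queries}

Given $q \in \MM$, find a $2$-ANN $x$ by Lemma~\ref{lem:hm}. If $q = x$, then $q$ lies in the doughnut cell of the leaf $x$. Otherwise, let $t$ be the scale with $t/2 < d(q,x) \leq t$, and use~\ref{n:locate} to find the ancestor $u$ of $x$ in $\VV(t)$. Since $d(q,S) \geq d(q,x)/2$ and $d(x,c_u) \leq t$, we have
\[
    t/4 ~<~ d(q,S) ~\leq~ d(q,c_u) ~\leq~ 2t.
\]
There are two cases.
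\begin{itemize}
\item If $(u,t)$ is quiet, then $2r_u/\eps \leq t/16 < d(q,c_u) \leq 2t \leq R_u/200$. Hence $q \in A_u$.
\item If $(u,t)$ is active, its search structure returns $z \in Z$ with $d(q,z) \leq \rho$. We have $d(z,C) \geq d(z,S) > t/4 - \rho > t/8$. Hence $B(z,\rho)$ is a cell, and it contains $q$.
\end{itemize}
We have located a cell containing $q$, and we report its representative nearest to $q$. In particular, the cells cover $\MM$, and by Lemmas~\ref{lem:doughnut} and~\ref{lem:ball} they form an $\eps$-AVD. Finding $(u,t)$ takes time $2^{O(\DIM)} \log n$, and finding $z$ takes time $2^{O(\DIM)} \log\gamma$. Scanning the list takes time $2^{O(\DIM)} (1/(\eps\gamma))^{\DIM}$ by Eq.~\eqref{eq:list-size}. This is the claimed query time.

The net-tree, its search structures, and the doughnut cells occupy $2^{O(\DIM)} n$ space. An active pair has at most $2^{O(\DIM)} \gamma^{\DIM}$ cells, each with at most $|C(u,t)|$ representatives, and a search structure of size $2^{O(\DIM)} \gamma^{\DIM}$. By Lemma~\ref{lem:candidates}(ii), both the storage and the number of cells are at most
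\[
    2^{O(\DIM)} n + 2^{O(\DIM)} \gamma^{\DIM} \sum_{(u,t) \text{ active}} |C(u,t)|
    ~\leq~ 2^{O(\DIM)} n \gamma^{\DIM} \log(1/\eps).
\]
This proves Theorem~\ref{thm:avd}(i).

\subsection{Construction Time} \label{sec:time}

The structures of Section~\ref{sec:net-trees} take expected time $2^{O(\DIM)} n \log n$, and the rest of the construction is deterministic. The candidate sets take time $2^{O(\DIM)} n \log(1/\eps)$ by Lemma~\ref{lem:candidates}(iii).

For one active pair, the number of points of $Z$ and helpers together is at most
\[
    2^{O(\DIM)} \gamma^{\DIM} (1/(\eps\gamma))^{\DIM} ~=~ 2^{O(\DIM)} (1/\eps)^{\DIM}.
\]
By Lemma~\ref{lem:cover}, they are generated in time $2^{O(\DIM)} (1/\eps)^{\DIM} \log(1/\eps)$. Each of them requires one scan of $C$, and repetitions in $X_z$ are avoided by marking the selected candidates. The pair therefore costs $2^{O(\DIM)} (1/\eps)^{\DIM} (\log(1/\eps) + |C|)$ time. Summing over the $O(n\log(1/\eps))$ active pairs and applying Lemma~\ref{lem:candidates}(ii), the total expected time is
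\[
    2^{O(\DIM)} n \bigl( \log n + (1/\eps)^{\DIM} \log^2(1/\eps) \bigr)
    ~\leq~ 2^{O(\DIM)} n (1/\eps)^{\DIM} \log(1/\eps) \log(n/\eps).
\]

\subsection{The Single-Representative Case} \label{sec:single}

Take $\gamma = 1/\eps$. Then $\rho = \delta t$, so by the last assertion of Lemma~\ref{lem:cover}, the only helper of a ball cell is its center. Every cell thus has exactly one representative, and the bounds just proved are those of Theorem~\ref{thm:avd}(ii). This completes the proof of the theorem.

\section{Concluding Remarks and Open Problems} \label{sec:conc}

The dependence on $n$ in the tradeoff comes from the net-tree, the $2$-ANN structure, and the count in Lemma~\ref{lem:candidates}, none of which involves $\gamma$ or the oracle. Auxiliary points are needed only within a single ball at a single scale. The region-DAG of~\cite{AMVX26} has further properties, intended for other applications, which we have not reproved.

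As observed in~\cite{AMVX26}, helpers are unnecessary when $\gamma = 2$. In our construction, each ball cell can then store all of $C(u,t)$, which has at most $2^{O(\DIM)} (1/\eps)^{\DIM}$ members by~\ref{n:sep} and Lemma~\ref{lem:packing}. The expected preprocessing time drops to $2^{O(\DIM)} n \log(n/\eps)$. Arya et al.\ ask whether preprocessing can stay within a logarithmic factor of the storage bound for every $\gamma$. Our proof does not settle this question.

\section*{AI Statement}

The proofs and the text of this paper were produced by an AI system.

\end{document}
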